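\documentclass[12pt, leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbf{C}}}
\newcommand{\pnc}{{\mathbf{P}^n(\mathbf{C})}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\Prob}{{\mathrm{Prob}}}
\newcommand{\Exp}{{\mathbf{E}}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\bf Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{\bf Lemma}
\newtheorem{rmk}[equation]{\indent {\it Remark}\rm}
\newenvironment{pf}
{{\it Proof.  }\hskip10pt} {\hfill{\it Q.E.D.}\par\vskip+10pt}

\title{Landau's Theorem for Holomorphic Curves\\
with a Constant Independent of the Dimension
\thanks{2020 {\it Mathematics Subject Classification}:
Primary 32H30; Secondary 32Q45, 31A05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\parindent12pt
\baselineskip16pt
\maketitle

\begin{abstract}
We bound the derivative of a holomorphic disc omitting $2n+1$
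hyperplanes of $\pnc$ in terms of the position of the hyperplanes,
with an absolute constant in place of the factor larger than $n^{33n}$
in the theorem of Cherry and Eremenko.
Up to this constant the bound is best possible in every dimension.
For random hyperplanes the Landau constant is shown to have exact
order $n$. We also obtain a second main theorem for hypersurfaces,
truncated at level one, with no dimensional factor.
\end{abstract}

\section{Main Results.}

Let $\cH=(H_j)$ be a family of $q$ hyperplanes of $\pnc$.
For a holomorphic curve $f$, written in homogeneous coordinates,
let $f^\#=\|f\wedge f'\|/\|f\|^2$ be the Fubini--Study derivative.
We write $B(a,r)=\{z\in\C;\,|z-a|<r\}$ and define the
{\it Landau constant} of $\cH$ by
$$
K(\cH)=\sup\Big\{f^\#(0);\
f:B(0,1)\to\pnc\setminus\bigcup_j H_j \hbox{ holomorphic}\Big\}.
$$
Its reciprocal is the best lower bound for the ratio of the Kobayashi
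metric of the complement to the Fubini--Study metric.
In 1944 J. Dufresnoy \cite{d44} proved that $K(\cH)<\infty$ for $2n+1$
hyperplanes in general position, and pointed out (p.~25) that the way
in which it depends on the hyperplanes was completely unknown.
We give an estimate for $K(\cH)$ which is optimal up to an absolute factor.

{\bf (a)} We denote also by $H_j$ a defining linear form of norm one,
and put $\|x,H_j\|=|H_j(w)|/\|w\|$ for $x=[w]$.
Two quantities enter the estimate.
\begin{enumerate}
\item
$\delta=\delta(\cH)$ is the largest number such that every
$x\in\pnc$ satisfies $\|x,H_j\|\geq\delta$ for more than $q/2$ indices $j$.
\item
For a set $I$ of indices let $A_I$ be the matrix with rows $H_j$, $j\in I$.
Then $\kappa=\kappa(\cH)$ is the least ratio of the largest to the
smallest singular value of $A_I$, among all $A_I$ of rank $n+1$.
\end{enumerate}
For $q=2n+1$ we have
\begin{equation}
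\label{delta}
\delta=\min_{x}\ \min_{|I|=n+1}\ \max_{j\in I}\|x,H_j\|,
\end{equation}
so that $\delta>0$ means general position.

To our knowledge, the only explicit bound available for $2n+1$
hyperplanes and arbitrary $n$ is that of W. Cherry and A. Eremenko
\cite{ce11}; an earlier one by M. Cowen \cite{c74} requires $2^n+1$
hyperplanes. With $\lambda_0\leq\cdots\leq\lambda_n$ the eigenvalues of
$A_IA_I^*$ for $|I|=n+1$, set
$$
G=\max_I\log\frac{n+1}{\lambda_0},\qquad
G^\#=\min_I\frac{\lambda_n}{\sqrt{\lambda_0\lambda_1}},\qquad
b=\binom{2n+1}{n+1}.
$$
The main theorem of \cite{ce11} reads
\begin{equation}
\label{ce}
K(\cH)\leq
12672\,\big(2.6\cdot10^7\log b+10^8\big)^{6(4\log b+20)}\,G\,G^\#.
\end{equation}
The numerical factor always exceeds $10^{960}$, and it exceeds
$n^{33n}$ for large $n$. Our first theorem removes its dependence on $n$.

\begin{thm}
\label{landau}
For all $n$ and $q$, and every $\cH$ with $\delta>0$,
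$$
K(\cH)\leq 5\cdot10^{65}\,\kappa\,\log\frac{e}{\delta}.
$$
\end{thm}

\begin{cor}
\label{cor-ce}
For $2n+1$ hyperplanes in general position,
$K(\cH)\leq 10^{66}\,G\,G^\#$.
\end{cor}

{\bf (b)} Only the absolute constant can be improved in a bound of
this kind. Moreover, the theorem gives the true order of growth in $n$
for the most natural families.

\begin{thm}
\label{sharp}
\begin{enumerate}
\item[{\rm (i)}]
For every $n\geq1$ and $s\geq1$ there are families of $2n+1$ hyperplanes
in general position, with $\kappa\leq5s$ and $\delta$ arbitrarily small,
such that
$$
K(\cH)\geq\frac{s}{2}\log\frac{e}{\delta}.
$$
\item[{\rm (ii)}]
Let $\cH$ consist of the hyperplanes $\sum_{\nu=0}^n a^\nu w_\nu=0$
with $a^{2n+1}=1$. Then for all large $n$
\begin{equation}
\label{order}
0.4\,n\leq K(\cH)\leq10^{67}\,n.
\end{equation}
\item[{\rm (iii)}]
Let $\cH$ consist of $2n+1$ independent random hyperplanes with the
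unitarily invariant distribution. Then \eqref{order} holds with
probability tending to $1$ as $n\to\infty$.
\end{enumerate}
\end{thm}

{\bf (c)} The method applies to hypersurfaces as well.
Let $X$ be a closed subvariety of a projective space, and let
$D_j=\{Q_j=0\}$, $1\leq j\leq q$, be hypersurfaces of degrees $d_j$,
where $\max_{\|w\|=1}|Q_j(w)|=1$. Put $D=\bigcup_jD_j$ and
$\|x,D_j\|=|Q_j(w)|^{1/d_j}/\|w\|$, and define $\delta$ as in (a),
with $x$ running over $X$. Then $\delta>0$, for instance, if
$q\geq2\dim X+1$ and no $\dim X+1$ of the $D_j$ meet on $X$.

We denote by $T_f(r)$ the order function with respect to the
Fubini--Study form $\omega$, normalized so that lines have area one, and
by $N_1(r,f^*D)$ the counting function of the set $f^{-1}(D)$.
The sign $||$ means that an inequality holds for $r\geq2$ outside a set
of finite length.

\begin{thm}
\label{smt}
Assume that $\delta>0$.
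\begin{enumerate}
\item[{\rm (i)}]
Let $Y$ be a compact Riemann surface of genus $g$, and let $f:Y\to X$ be
a nonconstant holomorphic map with $f(Y)\not\subset D$. Then
$$
\int_Yf^*\omega\leq10^{104}\log\frac{e}{\delta}\cdot
\big(2g-2+\#f^{-1}(D)\big).
$$
\item[{\rm (ii)}]
Let $f:\C\to X$ be a holomorphic curve with $f(\C)\not\subset D$. Then
$$
T_f(r)\leq10^{104}\log\frac{e}{\delta}\cdot N_1(r,f^*D)+O(\log r)\,||.
$$
\end{enumerate}
\end{thm}

With unspecified constants, inequalities of these two types are known to
follow from hyperbolic embedding (Pacienza--Rousseau \cite{pr07},
He--Ru \cite{hr21}). What is new here is the constant.

\begin{rmk}\rm
We use the potential theoretic approach to Picard type theorems due to
Eremenko--Sodin \cite{es92}, Lewis \cite{l94} and Eremenko \cite{e99}.
The choice of a disc of controlled growth goes back to Rickman \cite{r80}.
Its combination with Harnack's inequality and propagation of smallness
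is taken from \cite{ce11}. There one of the $b$ sets of $n+1$ indices is
selected by the pigeonhole principle. This leaves a set of exponentially
small area from which smallness has to be propagated, and causes the
factor in \eqref{ce}. We select single indices instead, by averaging,
and the last of them by averaging over two sets at once.
All the sets involved then have measure bounded below by an absolute
constant. We have not tried to optimize the numerical values.
\end{rmk}

A further example and some problems are found at the end of \S5.

\section{Harmonic functions close to their maximum.}

For a continuous subharmonic function $U$ with Riesz measure
$\mu=\frac{1}{2\pi}\Delta U$ we set
\begin{equation}
\label{jensen}
T_U(a,r)=\int_0^{2\pi}U(a+re^{i\theta})\frac{d\theta}{2\pi}-U(a)
=\int_0^r\mu(B(a,t))\frac{dt}{t}.
\end{equation}
This is continuous in $(a,r)$ and nondecreasing in $r$.
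Throughout the section $h_1,\ldots,h_q$ are real harmonic functions, and
$$
U=\max_jh_j,\qquad v_j=U-h_j\geq0.
$$

Suppose that the $h_j$ are harmonic near $\overline{B(0,t)}$.
Let $\Phi$ be the harmonic function on $B(0,t)$ with boundary values $U$,
and put $g_j=\Phi-h_j$. The $g_j$ are nonnegative and harmonic, and
\begin{equation}
\label{g1}
g_j=v_j+\min_kg_k,\qquad \min_kg_k(0)=T_U(0,t).
\end{equation}
The inequalities of Harnack and Carath\'eodory give
\begin{gather}
\label{g2}
\tfrac13g_j(0)\leq g_j(z)\leq3g_j(0),\qquad |z|\leq t/2,\\
\label{g3}
g_j(z)=g_j(0)+\mathrm{Re}\sum_{\nu\geq1}c_{j\nu}z^\nu,\qquad
|c_{j\nu}|\leq2g_j(0)\,t^{-\nu}.
\end{gather}
We call the $g_j$ the {\it functions attached to the radius $t$}.

\begin{lem}
\label{growth}
Let the $h_j$ be harmonic near $\overline{B(0,t+s)}$.
If $T_U(a,s)\leq\sigma$ for all $|a|\leq t$, then
$$
T_U(0,t)\leq2.1\,(6t/s+1)^2\sigma.
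$$
\end{lem}

\begin{pf}
By \eqref{jensen}, $\mu(B(a,s/3))\leq\sigma/\log3\leq\sigma$ for
$|a|\leq t$. A maximal subset of $\overline{B(0,t)}$ with mutual
distances at least $s/3$ has at most $(6t/s+1)^2$ points, by comparison
of areas. Hence $\mu(B(0,t))\leq(6t/s+1)^2\sigma$.

By \eqref{g1} and \eqref{g2}, $T_U(0,t)\leq3(\Phi(z)-U(z))$ for
$|z|=t/2$. Taking the mean over this circle, we get
$$
T_U(0,t)\leq3\big(T_U(0,t)-T_U(0,t/2)\big)\leq3\log2\cdot\mu(B(0,t)).
$$
Since $3\log2<2.1$, the assertion follows.
\end{pf}

Let $m$ be the arc length measure of total mass one on the unit circle
$\Gamma$. We need a simple inequality of Remez type.

\begin{lem}
\label{remez}
Let $p$ be a trigonometric polynomial of degree at most $2$, and let
$E\subset\Gamma$ be closed with $m(E)\geq\alpha>0$. Then
$\max_\Gamma|p|\leq80\,\alpha^{-4}\max_E|p|$.
\end{lem}

\begin{pf}
Dividing $E$ into five consecutive parts of equal measure, we find points
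$e^{i\theta_1},\ldots,e^{i\theta_5}\in E$ which cut $\Gamma$ into arcs of
length at least $2\pi\alpha/5$. For $k\not=l$ we then have
$|\sin\frac{\theta_k-\theta_l}{2}|\geq\sin\frac{\pi\alpha}{5}\geq\frac{\alpha}{2}$.
It remains to use the interpolation formula
$$
p(\theta)=\sum_{k=1}^5p(\theta_k)\prod_{l\not=k}
\frac{\sin\frac{\theta-\theta_l}{2}}{\sin\frac{\theta_k-\theta_l}{2}}.
$$
\end{pf}

The following theorem is the basis of the paper.
Its bounds do not involve $q$.

\begin{thm}
\label{key}
Let $h_1,\ldots,h_q$ be harmonic on $B(0,1)$, and let $L>0$.
Assume that at every point $v_j\leq L$ for more than $q/2$ indices $j$.
Then, with $R=10^{35}$,
\begin{gather}
\label{key1}
T_U\Big(a,\frac{1-|a|}{2R}\Big)\leq10^{30}L,\qquad |a|<1,\\
\label{key2}
T_U(0,1/2)\leq3.1\cdot10^{102}L.
\end{gather}
\end{thm}

\begin{pf}
Inequality \eqref{key2} follows from \eqref{key1} and Lemma \ref{growth}
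with $t=1/2$ and $s=1/(4R)$. To prove \eqref{key1} we may assume that the
$h_j$ are harmonic near the closed unit disc, by considering
$h_j(\rho z)$ and letting $\rho\nearrow1$.

{\bf (1)} {\it Choice of a disc.}
The left side of \eqref{key1} is continuous for $|a|\leq1$ and vanishes
for $|a|=1$. Let $\sigma$ be its maximum, attained at $a_0$, and suppose
that $\sigma>10^{30}L$. We replace $h_j(z)$ by
$$
\frac{1}{\sigma}\,h_j\Big(a_0+\frac{1-|a_0|}{2R}\,z\Big),
$$
and $L$ by $L/\sigma$. The new functions are harmonic near
$\overline{B(0,2R)}$. A point $z$ with $|z|\leq R$ corresponds to a point
$a$ with $1-|a|\geq(1-|a_0|)/2$. So, with $\epsilon=10^{-30}$, we now have
$$
L<\epsilon,\qquad T_U(0,1)=1,\qquad T_U(z,1/2)\leq1\quad(|z|\leq R).
$$
Lemma \ref{growth} yields
\begin{equation}
\label{quad}
T_U(0,t)\leq360\,t^2,\qquad1\leq t\leq R.
\end{equation}

{\bf (2)} {\it Estimates on the unit circle.}
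Put $Z_j=\{z\in\Gamma;\,v_j(z)\leq L\}$, and call $j$ {\it active} if
$Z_j\not=\emptyset$. Let $j$ be active, $z\in Z_j$, and $2\leq t\leq R$.
For the functions attached to the radius $t$, \eqref{g1} and \eqref{g2}
give $g_j(z)\leq L+3T_U(0,t)$. By \eqref{g2} and \eqref{quad},
$$
g_j(0)\leq3L+9T_U(0,t)\leq3300\,t^2.
$$
With $t=2$ we obtain, since $v_j\leq g_j\leq3g_j(0)$ on $\Gamma$,
\begin{equation}
\label{sup}
\max_\Gamma v_j\leq M:=4\cdot10^4.
\end{equation}
With $t=R$ we see that the terms with $\nu\geq3$ in \eqref{g3} contribute
at most $13200/R<\epsilon/2$ on $\Gamma$. Thus for active $j,k$ the
function $h_j-h_k=g_k-g_j$ differs on $\Gamma$ by at most $\epsilon$ from
a trigonometric polynomial of degree at most $2$. By Lemma \ref{remez},
\begin{equation}
\label{prop}
\max_\Gamma|h_j-h_k|\leq
\Big(\frac{3}{\alpha}\Big)^4\Big(\max_E|h_j-h_k|+\epsilon\Big)
\end{equation}
for every closed $E\subset\Gamma$ with $m(E)\geq\alpha>0$.
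For such a set $E$, integration of the hypothesis over $E$ also gives
\begin{equation}
\label{aver}
\frac{1}{q}\sum_{j=1}^q\frac{m(Z_j\cap E)}{m(E)}>\frac12.
\end{equation}

{\bf (3)} {\it Two competing functions.}
By \eqref{aver} with $E=\Gamma$ there is an index, say $1$, with
$m(Z_1)>1/2$. The mean of $v_1$ over $\Gamma$ equals
$v_1(0)+T_U(0,1)\geq1$. In view of \eqref{sup}, the set
$E=\{z\in\Gamma;\,v_1(z)\geq1/2\}$ has measure at least $1/(2M)$.
Applying \eqref{aver} to this set, we find another index, say $2$, such
that $E_2=E\cap Z_2$ has measure greater than $1/(4M)$.
On $E_2$ we have $h_2-h_1=v_1-v_2>0.4$.

Put $\eta=10^{-5}$. On $Z_1\cap\{v_2\leq\eta\}$ we have
$|h_1-h_2|\leq\eta$. This set has measure less than $1/4$, for otherwise
\eqref{prop} would give $0.4<12^4(\eta+\epsilon)<0.21$.
Hence $E_1=Z_1\cap\{v_2\geq\eta\}$ has measure greater than $1/4$.
We have obtained closed sets $E_1,E_2$ such that for $i=1,2$
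\begin{equation}
\label{two}
m(E_i)>\frac{1}{4M},\qquad v_i\leq L\hbox{ on }E_i,\qquad
v_i\geq\eta\hbox{ on }E_{3-i}.
\end{equation}

{\bf (4)} {\it Averaging over both sets.}
We add the inequalities \eqref{aver} for $E_1$ and $E_2$.
Then some index $j$ satisfies
$$
\frac{m(Z_j\cap E_1)}{m(E_1)}+\frac{m(Z_j\cap E_2)}{m(E_2)}>1.
$$
Neither term exceeds $1$, so both are positive, and one of them, say the
$i$-th, exceeds $1/2$. Therefore $|h_j-h_i|\leq L$ on the set
$Z_j\cap E_i$, whose measure is greater than $1/(8M)$. By \eqref{prop},
$$
\max_\Gamma|h_j-h_i|\leq(24M)^4\cdot2\epsilon<2\cdot10^{-6}.
$$
At a point of the nonempty set $Z_j\cap E_{3-i}$ it follows that
$v_i\leq L+2\cdot10^{-6}<\eta$. This contradicts \eqref{two}.
\end{pf}

{\it Remark.} ``More than $q/2$'' cannot be weakened to ``at least
$q/2$'', as the pair $h_1=0$, $h_2=c\,\mathrm{Re}\,z$ with large $c$ shows.

\section{Proof of Theorem \ref{landau}.}

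Let $f:B(0,1)\to\C^{n+1}\setminus\{0\}$ represent a holomorphic curve
omitting all $H_j$, with $\|f(0)\|=1$. We put
$$
F_j=H_j(f),\qquad h_j=\log|F_j|,\qquad L=\log(e/\delta)\geq1.
$$
Then $U\leq\log\|f\|$, and at every point $h_j\geq\log\|f\|-L$ for more
than $q/2$ indices. So Theorem \ref{key} applies.

Let $g_j=\Phi-h_j$ be attached to the radius $1/(2R)$, and put
$\beta=2\frac{\partial\Phi}{\partial z}(0)$ and $m_j=-\log|F_j(0)|$.
By \eqref{g1} and \eqref{key1}, $g_j(0)\leq10^{30}L+m_j$.
The first coefficient in \eqref{g3} is $c_{j1}=\beta-F_j'(0)/F_j(0)$.
Hence
$$
\left|\frac{F_j'(0)}{F_j(0)}-\beta\right|\leq4R\,(10^{30}L+m_j).
$$
Since $m_j\leq L+e^{m_j-L}$, this implies
\begin{equation}
\label{der}
\big|H_j\big(f'(0)-\beta f(0)\big)\big|
\leq4R\Big((10^{30}+1)L\,|F_j(0)|+e^{-L}\Big).
\end{equation}

Choose $A_I$ of rank $n+1$ whose extreme singular values $s_+\geq s_-$
satisfy $s_+/s_-=\kappa$. The rows of $A_I$ have norm one, so that
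$|I|\leq(n+1)s_+^2$. On the unit sphere the function
$\sum_{j}|H_j(w)|^2$, summed over all indices, has mean $q/(n+1)$ and is
at least $q\delta^2/2$. Therefore $(n+1)\delta^2\leq2$, and
$$
\sqrt{|I|}\,e^{-L}\leq\sqrt{n+1}\,s_+\,\delta/e\leq s_+.
$$
We take the Euclidean norm of \eqref{der} over $j\in I$ and use
$\|A_If(0)\|\leq s_+$. The result is
$$
s_-\|f'(0)-\beta f(0)\|\leq4R\,(10^{30}+2)L\,s_+.
$$
Finally,
$$
f^\#(0)=\big\|f(0)\wedge\big(f'(0)-\beta f(0)\big)\big\|
\leq\|f'(0)-\beta f(0)\|\leq5\cdot10^{65}\kappa L,
$$
which proves the theorem.
\smallskip

{\it Proof of Corollary \ref{cor-ce}}.
If $|I|=n+1$ and $\|w\|=1$, then
$\max_{j\in I}|H_j(w)|^2\geq\lambda_0/(n+1)$. Hence $\delta^2\geq e^{-G}$
by \eqref{delta}. As $\lambda_0\leq1$, we have $G\geq\log2$, and so
$L\leq1+G/2\leq2G$. Moreover
$\sqrt{\lambda_n/\lambda_0}\leq\lambda_n/\sqrt{\lambda_0\lambda_1}$,
so that $\kappa\leq G^\#$. \hfill{\it Q.E.D.}

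\section{The second main theorem for hypersurfaces.}

Here we prove Theorem \ref{smt}, with the notation of \S1 (c) and
$L=\log(e/\delta)$.

\begin{lem}
\label{area}
Let $f:B(0,1)\to X\setminus D$ be holomorphic, and put $u=\log\|f\|$
for a representation of $f$ without common zeros. Then
$$
T_u(0,1/2)\leq4\cdot10^{102}L,\qquad
\int_{B(0,1/4)}f^*\omega\leq6\cdot10^{102}L.
$$
\end{lem}

\begin{pf}
The functions $h_j=d_j^{-1}\log|Q_j(f)|$ satisfy the hypothesis of
Theorem \ref{key}, and $u-L\leq U\leq u$. Hence
$T_u(0,1/2)\leq T_U(0,1/2)+L$, and \eqref{key2} gives the first estimate.
The Riesz measure of $u$ is $f^*\omega$. By \eqref{jensen}, its mass on
$B(0,1/4)$ is at most $T_u(0,1/2)/\log2$.
\end{pf}

In particular, a holomorphic curve $\C\to X\setminus D$ has bounded order
function, and is therefore constant.
\smallskip

{\it Proof of Theorem \ref{smt}}.
In case (i) put $S=f^{-1}(D)$. In case (ii) put $Y=\C$, and let $S$ be
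$f^{-1}(D)$ together with two more points. In both cases $Y\setminus S$ is
hyperbolic; for (i) this follows from the preceding observation.
Let $dA$ be the area form of its complete metric of curvature $-1$.

For $y\in Y\setminus S$ take a universal covering
$\pi_y:B(0,1)\to Y\setminus S$ with $\pi_y(0)=y$, and put
$u_y=\log\|f\circ\pi_y\|$. Let $\phi(y)$ be the mean of $u_y-u_y(0)$ over
$B(0,1/4)$ with respect to hyperbolic area. It depends neither on $\pi_y$
nor on the homogeneous representation. The function $\phi$ is smooth, and
it is bounded by Lemma \ref{area}.

The mean over hyperbolic discs of a fixed radius commutes with the
Laplace--Beltrami operator, and $B(0,1/4)$ has hyperbolic area $4\pi/15$.
Hence on $Y\setminus S$
\begin{equation}
\label{current}
f^*\omega+\frac{i}{\pi}\partial\bar\partial\phi
=\frac{15}{4\pi}\Big(\int_{B(0,1/4)}(f\circ\pi_y)^*\omega\Big)\,dA
\leq4.5\cdot10^{103}L\,\frac{dA}{2\pi}.
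\end{equation}
In a punctured neighborhood of a point of $S$, the function
$\log\|f\|+\phi$ is bounded and subharmonic. It therefore extends
subharmonically, without mass at the puncture. Thus \eqref{current} holds
on $Y$ in the sense of currents. If $Y$ is compact, we integrate
\eqref{current} and obtain (i) from the Gauss--Bonnet formula.

Let $Y=\C$. We write $dA=\rho^2\,dx\,dy$ and set
$$
\Theta(r)=\int_1^r\frac{dt}{t}\int_{B(0,t)}\frac{dA}{2\pi}.
$$
Since $\phi$ is bounded, \eqref{current} and Jensen's formula give
\begin{equation}
\label{tf}
T_f(r)\leq4.5\cdot10^{103}L\,\Theta(r)+O(1).
\end{equation}
The metric has a cusp at each point of $S$, so that $\Delta\log\rho$
equals $\rho^2$ minus $2\pi$ times the counting measure of $S$.
By Jensen's formula and the concavity of the logarithm,
$$
\Theta(r)\leq N_1(r,f^*D)
+\frac12\log\int_{|z|=r}\rho^2\frac{d\theta}{2\pi}+O(\log r).
$$
The last integral equals $r^{-1}(r\Theta'(r))'$ for almost all $r$.
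By Borel's growth lemma, applied twice, its logarithm is at most
$O(\log^+\Theta(r)+\log r)\,||$. Consequently
$\Theta(r)\leq2N_1(r,f^*D)+O(\log r)\,||$, and (ii) follows from
\eqref{tf}. \hfill{\it Q.E.D.}

\section{Lower bounds for the Landau constant.}

Let $H_0,\ldots,H_{2n}$ be in general position. For a set $I$ of $n$
indices we denote by $p_I$ a unit vector annihilated by all $H_i$,
$i\in I$. Our lower bounds come from lines which meet the hyperplanes in
only three points.

\begin{lem}
\label{line}
Let $\{1,\ldots,2n\}=I\cup J$ with $|I|=|J|=n$, and suppose that
$$
\ell=\log\left|\frac{H_0(p_J)}{H_0(p_I)}\right|>0.
$$
Then $K(\cH)\geq\ell$.
\end{lem}

\begin{pf}
We normalize so that $\langle p_I,p_J\rangle=-\cos\vartheta$ with
$0<\vartheta\leq\pi/2$, and put
\begin{equation}
\label{disc}
f(z)=p_I+\exp\Big(\frac{2\ell z}{1-z}\Big)p_J,\qquad|z|<1.
\end{equation}
For $j\geq1$ exactly one of $H_j(p_I)$, $H_j(p_J)$ vanishes, so $f$ omits
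$H_j$. The exponential has modulus greater than $e^{-\ell}$, so $f$ omits
$H_0$ too. We have
$f^\#(0)=2\ell\sin\vartheta/(2-2\cos\vartheta)\geq\ell$.
\end{pf}

We now prove the three parts of Theorem \ref{sharp}, beginning with (ii).

{\bf (1)} {\it Roots of unity.}
We identify $\C^{n+1}$ with the space of polynomials $P$ of degree at most
$n$. Put $N=2n+1$, $a_j=e^{2\pi ij/N}$ and $H_j(P)=P(a_j)/\sqrt{n+1}$.
Then
\begin{equation}
\label{tight}
\sum_{j=0}^{2n}|H_j(P)|^2=\frac{N}{n+1}\|P\|^2,
\end{equation}
so that $\kappa=1$. If $|I|=n+1$ and $k\in I$, then
$$
\prod_{j\in I\setminus\{k\}}|a_k-a_j|
=N\Big/\prod_{j\not\in I}|a_k-a_j|\geq2^{-n}N.
$$
Lagrange interpolation thus gives
$\|P\|\leq\max_\Gamma|P|\leq4^n\max_{k\in I}|P(a_k)|$.
Hence $\delta\geq4^{-n}/\sqrt{n+1}$ and $\log(e/\delta)\leq3n$.
The upper bound in \eqref{order} follows from Theorem \ref{landau}.

For the lower bound let $I$ consist of the $n$ indices $j\not=0$ for which
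$a_j$ is nearest to $a_0=1$, ties being broken so that $1\in I$.
Let $J=\{1,\ldots,2n\}\setminus I$. Then $p_I$ and $p_J$ are proportional
to $P_I=\prod_{j\in I}(x-a_j)$ and $P_J=\prod_{j\in J}(x-a_j)$. We have
$|P_I(1)P_J(1)|=N$, $\|P_I\|\geq1$ and $\|P_J\|\leq2^n$. Therefore
$$
\ell\geq\log\frac{|P_J(1)|^2}{2^nN}
=\sum_{j\in J}\log\Big(1-\cos\frac{2\pi j}{N}\Big)-\log N.
$$
After division by $n$ the right side tends to
$$
\frac{2}{\pi}\int_0^{\pi/2}\log(1+\sin\theta)\,d\theta
\geq\frac{2}{\pi}\log2>0.44.
$$
Lemma \ref{line} completes the proof of (ii).
\smallskip

{\bf (2)} {\it A degenerating family.}
Fix $n$ and $s$, and keep $I$ and $J$ as in the last paragraph.
We replace $a_0$ by a point of $\Gamma$ at a small distance $t>0$ from
$a_1$. The polynomial $P_I$ has a simple zero at $a_1$, and
$P_J(a_1)\not=0$. Hence $\ell=\log(1/t)+O(1)$ as $t\to0$.
Lagrange interpolation gives $\delta\geq c\,t$ with $c=c(n)>0$.
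By \eqref{tight}, the sum $\sum_j|H_j(P)|^2$ for the new family lies
between $\|P\|^2/2$ and $3\|P\|^2$.

Let $f$ be the disc \eqref{disc}, and put $y=(p_I-p_J)/\|p_I-p_J\|$.
This vector is orthogonal to $f(0)$, and $f'(0)$ lies in the span of
$f(0)$ and $y$. Since $\|p_I-p_J\|^2\geq2$ and $H_0(p_I)\to0$, we have
$|H_j(y)|^2\leq3/4$ for all $j$ if $t$ is small.
Let $\Psi$ be the linear map which multiplies $y$ by $s$ and is the
identity on $y^\perp$. Then
$$
\tfrac12\leq\|H_j\circ\Psi^{-1}\|\leq1.
$$
Therefore the family $\cH'$ of the hyperplanes $\Psi(H_j)$ satisfies
$$
\kappa(\cH')\leq2\sqrt6\,s<5s,\qquad\delta(\cH')\geq ct/s,\qquad
K(\cH')\geq(\Psi\circ f)^\#(0)\geq s\ell.
$$
For small $t$ we get $\log(e/\delta(\cH'))\leq2\ell$. Moreover
$\delta(\cH')\to0$, as we see by taking $x=[\Psi p_I]$ in \eqref{delta}.
This proves (i).
\smallskip

{\bf (3)} {\it Random hyperplanes.}
We write $H_j=\xi_j/\|\xi_j\|$, where the linear forms $\xi_j$ have
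independent standard complex Gaussian coefficients.
We use the following known fact (\cite{bs10}, Chap.~5):
if $q/n\to\gamma>1$, the extreme singular values of a $q\times(n+1)$
matrix with such entries, divided by $\sqrt n$, converge in probability to
$\sqrt\gamma\pm1$. Also $\max_j\big|\|\xi_j\|/\sqrt n-1\big|\to0$ in
probability. With $\gamma=2$ we get $\kappa\leq6$ with probability
tending to $1$.

For a unit vector $w$ independent of $H_k$ and $0\leq t\leq1$ we have
\begin{equation}
\label{small}
\Prob\big(|H_k(w)|\leq t\big)=1-(1-t^2)^n\leq nt^2.
\end{equation}
There are at most $(2n+1)4^n$ pairs $(I,k)$ with $|I|=n$ and $k\not\in I$.
So with probability tending to $1$ all of them satisfy
$|H_k(p_I)|\geq3^{-n}$. For $|I|=n+1$ every vector $w$ is written as
$$
w=\sum_{k\in I}\frac{H_k(w)}{H_k(p_{I\setminus\{k\}})}\,p_{I\setminus\{k\}}.
$$
It follows that $\delta\geq3^{-n}/(n+1)$, and $\log(e/\delta)\leq2n$ for
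large $n$. Theorem \ref{landau} gives the upper bound in \eqref{order}.

The lower bound is obtained by the second moment method.
Let $I,I'$ run over the $b_n=\binom{2n}{n}$ subsets of $\{1,\ldots,2n\}$
with $n$ elements, and put $W_I=\xi_0(p_I)$.
Each $W_I$ is a standard complex Gaussian variable.
Suppose that $k=|I\setminus I'|\geq2$. Given the forms with indices in
$I\cap I'$, the points $[p_I]$ and $[p_{I'}]$ are independent and uniformly
distributed in a projective space of dimension $k$. If $\vartheta$ is the
angle between them, then $\sin^2\vartheta$ has density $kx^{k-1}$ on
$[0,1]$, and $\Exp(\sin^{-2}\vartheta)=k/(k-1)$.
Given $p_I$ and $p_{I'}$, the pair $(W_I,W_{I'})$ has density at most
$(\pi\sin\vartheta)^{-2}$. Hence
\begin{equation}
\label{pair}
\Prob\big(|W_I|\leq t,\ |W_{I'}|\leq t'\big)\leq\frac{k}{k-1}\,t^2t'^2.
\end{equation}

Take $t=e^{-0.6n}$, so that $b_nt^2$ grows exponentially, and let $V$ be
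the number of $I$ with $|W_I|\leq t$. Then $\Exp V=(1+o(1))b_nt^2$.
We bound the probability for a pair with $k\leq1$ by $t^2$, and use
\eqref{pair} for the others:
$$
\Exp V^2\leq(1+n^2)b_nt^2+b_nt^4\sum_{k=2}^n\binom{n}{k}^2\frac{k}{k-1}
=(1+o(1))(b_nt^2)^2.
$$
By Chebyshev's inequality, $V/(b_nt^2)\to1$ in probability.
Let $V'$ count those among these $I$ whose complement $J$ satisfies
$|W_J|\leq1/n$. By \eqref{pair}, $\Exp V'\leq2b_nt^2/n^2$.
Thus $V'<V$ with probability tending to $1$.
In that event Lemma \ref{line} gives $K(\cH)\geq0.6\,n-\log n$.
This proves (iii). \hfill{\it Q.E.D.}
\medskip

{\it Example}. For $4n$ independent random hyperplanes we have
$K(\cH)=O(\log n)$ with probability tending to $1$, in contrast with
\eqref{order}. Indeed, take an $n^{-2}$-net of the unit sphere with at
most $(3n^2)^{2n+2}$ points. If $\delta<n^{-2}$, then some point $w$ of the
net satisfies $|H_j(w)|\leq2n^{-2}$ for $2n$ indices.
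By \eqref{small} the probability of this is at most
$$
(3n^2)^{2n+2}\,2^{4n}\,(4n^{-3})^{2n}=9n^4\,(2304/n^2)^n\longrightarrow0.
$$
As in (3), $\kappa\leq4$ with probability tending to $1$, and Theorem
\ref{landau} applies. The coefficients in Theorem \ref{smt} are then
$O(\log n)$ as well.
\bigskip

{\it Problems.} (i) Theorem \ref{sharp} does not assert that Theorem
\ref{landau} is sharp for each individual family.
Is there an absolute $c>0$ such that $K(\cH)\geq c\log(e/\delta)$ for every
family of $2n+1$ hyperplanes in general position?

(ii) Let $K_n$ be the infimum of $K(\cH)$ over all families of $2n+1$
hyperplanes of $\pnc$. We have shown that $K_n=O(n)$.
Is this the true order?

(iii) Does $K(\cH)/n$ converge in probability for $2n+1$ random
hyperplanes?

\begin{thebibliography}{99}
\setlength{\itemsep}{-3pt}
\bibitem{bs10}
Bai, Z. and Silverstein, J. W.,
Spectral Analysis of Large Dimensional Random Matrices,
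2nd edition, Springer, New York, 2010.
\bibitem{ce11}
Cherry, W. and Eremenko, A.,
Landau's theorem for holomorphic curves in projective space and the
Kobayashi metric on hyperplane complements,
Pure Appl.\ Math.\ Q. {\bf 7} (2011), 199--221; arXiv:math/0607743.
\bibitem{c74}
Cowen, M. J.,
The Kobayashi metric on $\mathbf{P}_n-(2^n+1)$ hyperplanes,
Value-Distribution Theory, Part A, pp.\ 205--223,
Marcel Dekker, New York, 1974.
\bibitem{d44}
Dufresnoy, J.,
Th\'eorie nouvelle des familles complexes normales.
Applications \`a l'\'etude des fonctions alg\'ebro\"{\i}des,
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (3) {\bf 61} (1944), 1--44.
\bibitem{e99}
Eremenko, A.,
A Picard type theorem for holomorphic curves,
Period.\ Math.\ Hungar.\ {\bf 38} (1999), 39--42.
\bibitem{es92}
Eremenko, A. and Sodin, M.,
The value distribution of meromorphic functions and meromorphic curves
from the point of view of potential theory,
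St.\ Petersburg Math.\ J. {\bf 3} (1992), 109--136.
\bibitem{hr21}
He, Y. and Ru, M.,
Nevanlinna and algebraic hyperbolicity,
Internat.\ J. Math.\ {\bf 32} (2021).
\bibitem{l94}
Lewis, J. L.,
Picard's theorem and Rickman's theorem by way of Harnack's inequality,
Proc.\ Amer.\ Math.\ Soc.\ {\bf 122} (1994), 199--206.
\bibitem{pr07}
Pacienza, G. and Rousseau, E.,
On the logarithmic Kobayashi conjecture,
J. Reine Angew.\ Math.\ {\bf 611} (2007), 221--235.
\bibitem{r80}
Rickman, S.,
On the number of omitted values of entire quasiregular mappings,
J. Analyse Math.\ {\bf 37} (1980), 100--117.
\end{thebibliography}
\end{document}
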